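\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:flips}}
\newtheorem*{thmC}{Theorem \ref{thm:polytope}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exple}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cone}{\operatorname{cone}}

\title[Alternating subword complexes and lattice quotients]{Alternating subword complexes and lattice quotients of the weak order}
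\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a word $Q$ contains a reduced expression of an element $w$ of a Coxeter group, then each element of the weak order interval $[e,w]$ selects one such reduced subword. Bergeron, Cartier, Ceballos and Pilaud conjectured that, for a finite group and an alternating word, the fibres of this selection form a lattice congruence, and that the covers of the quotient are the extremal flips of the subword complex. We prove both statements uniformly, for all Coxeter groups, and we describe the congruence explicitly. Following a method of Gobet, we lift reduced expressions to the Artin--Tits group and argue by Cambrian recurrence. As a complement, we show that every lattice quotient of the weak order of a finite Coxeter group is realized by a polytope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

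Cambrian lattices are the quotients of the weak order which underlie Coxeter--Catalan combinatorics. They were introduced by Reading~\cite{Cambrian}, who then identified the least elements of the congruence classes with the $c$-sortable elements~\cite{Sortable}. Reading and Speyer~\cite{RS} extended the theory to infinite groups, and Hohlweg, Lange and Thomas~\cite{HLT} realized the finite Cambrian lattices by polytopes. These lattices can also be read off a single word, by means of the subword complexes of Knutson and Miller~\cite{KM} (see~\cite{CLS}, \cite{PSt}). In this paper we show that a much larger family of words gives rise to lattice quotients.

Let $(W,S)$ be a Coxeter system, let $Q$ be a word in $S$ and let $w\in W$. The facets of the subword complex are the sets $I$ of positions in $Q$ whose complement spells a reduced expression of $w$. Each facet has a set of roots $R(I)$, and $\pi\in W$ is a \emph{linear extension} of $I$ if $R(I)\subseteq\pi\Phi^+$. For finite $W$, Bergeron, Cartier, Ceballos and Pilaud~\cite{BCCP} proved that every $\pi\in[e,w]$ is a linear extension of exactly one facet $I(\pi)$. The fibres of $\pi\mapsto I(\pi)$ do not always form a lattice congruence. They conjectured that they do when $Q$ is \emph{alternating}, that is, when any two noncommuting letters alternate in $Q$. They also conjectured descriptions of the Hasse diagram of the quotient, by extremal flips and by the brick polyhedra of Jahn and Stump~\cite{JS}.

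Besides the Cambrian case, the known results concern type $A_n$, where facets are drawn as arrangements of pipes. They are due to Pilaud~\cite{Pilaud} for $k$-twists, to the authors of~\cite{BCCP} for pipe dreams, and to Cartier~\cite{Cartier} for general alternating words. To our knowledge the conjectures were open in the other types. We prove them without assuming that $W$ is finite. In Sections~\ref{sec:graded} and~\ref{sec:main} we attach \emph{graded roots} to each edge of the weak order, and a vector space $K(Q,w)$ to the subword complex. The main result is then:

\begin{thmA}[Alternating words give lattice quotients]
Let $Q$ be an alternating word containing a reduced expression of $w$. Every $\pi\in[e,w]$ is a linear extension of a unique facet $I(\pi)$, and the fibres of $\pi\mapsto I(\pi)$ are the classes of a lattice congruence of $[e,w]$. An edge is contracted if and only if none of its graded roots lies in $K(Q,w)$.
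\end{thmA}

\begin{thmB}[Covers are extremal flips]
Let $I$ and $J$ be facets with linear extensions in $[e,w]$. Then $J$ covers $I$ in the quotient if and only if $J$ is obtained from $I$ by an increasing extremal flip.
\end{thmB}

The statement about brick polyhedra follows (Corollary~\ref{cor:brick}).

The method comes from Gobet's formula for simple dual braids~\cite{Gobet}. Gobet lifts reduced expressions to the Artin--Tits group, where inversion sets control the signs in the Mikado braids $\bv^{-1}\bu$ (see also~\cite{DG}). He then argues by Cambrian recurrence, an initial letter $s$ being either deleted or turned into the action of the Artin generator $\bs$. We use this scheme, though not the formula itself. Our lifts act in a Burau representation with basis indexed by the positions of the word. There the lift of a root remembers where in the word it can occur, which the root itself does not. The coordinates of a graded root in a basis given by a facet are matrix entries of Mikado braids, and their signs drive the recurrence. The grading is the one given by an orientation of the Coxeter diagram, as in Licata and Queffelec~\cite{LQ}. Our cones of graded roots imitate torsion classes of preprojective algebras (compare~\cite{DIRRT}, \cite{DST}), but no module theory is needed.

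Not every congruence comes from a word. For finite $W$, Reading~\cite{Fans} attached a fan to each lattice congruence of the weak order and asked whether it is the normal fan of a polytope. This was proven by Pilaud and Santos~\cite{PSa} in type $A_n$, and by Padrol, Pilaud and Ritter~\cite{PPR} in type $B_n$. We know of no proof covering all congruences in all types, and we add one. It is short, does not use the Artin--Tits group, and might be of independent interest.

\begin{thmC}
For every finite Coxeter group and every lattice congruence of its weak order, the quotient fan is the normal fan of a polytope.
\end{thmC}

\section{Coxeter groups and the weak order}

\subsection{Coxeter groups and Artin groups}

We refer to~\cite{BB} for the facts recalled here. Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. For $s\ne t$ let $m_{st}$ be the order of $st$, and set $a_{st}=2\cos(\pi/m_{st})$. The geometric representation $V$ has a basis $(\alpha_s)_{s\in S}$, with $s\alpha_s=-\alpha_s$ and $s\alpha_t=\alpha_t+a_{st}\alpha_s$. We write $\Phi^+$ for the set of positive roots and $N(u)=\Phi^+\setminus u\Phi^+$ for the inversion set of $u$. The root $u\alpha_t$ is positive if and only if $\ell(ut)>\ell(u)$. Applying $u^{-1}$ shows that
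\begin{equation}\label{eq:sep}
\cone N(u)\cap\cone(\Phi^+\setminus N(u))=\{0\},
\end{equation}
where $\cone$ denotes the set of nonnegative linear combinations.

The Artin--Tits group $B(W)$ has generators $\bs$, $s\in S$, subject to the braid relations only. Replacing each letter of a reduced expression of $u$ by the corresponding generator gives the \emph{positive lift} $\bu\in B(W)$.

\subsection{Polygons and lattice congruences}

We write $u\le v$ for the weak order, defined by $N(u)\subseteq N(v)$. Its intervals are finite lattices. An \emph{edge} is a cover $u\lessdot ut$ with $t\in S$, and its \emph{root} is $u\alpha_t$. The roots along a maximal chain from $u$ to $v$ are the elements of $N(v)\setminus N(u)$.

A \emph{polygon} is a coset $u\langle s,t\rangle$ with $m_{st}<\infty$. It is an interval with two maximal chains. It has two \emph{bottom} edges and two \emph{top} edges, and its other edges are its \emph{sides}. The bottom edge of one chain is \emph{opposite} to the top edge of the other. Two edges of an interval with the same lower end are the bottom edges of a polygon in that interval, and dually. By Matsumoto's theorem, any two maximal chains of an interval are related by exchanging the two chains of polygons.

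An equivalence relation on a finite lattice is a \emph{lattice congruence} if it respects meets and joins. An edge is \emph{contracted} if its ends are equivalent. We use the following standard facts (see~\cite[Sections 9-5 and 9-6]{Regions}).
\begin{enumerate}
\item[(L1)] Classes are intervals. We have $x\equiv y$ if and only if $x\wedge y$ is joined to both $x$ and $y$ by increasing chains of contracted edges.
\item[(L2)] A class $B$ covers a different class $A$ in the quotient if and only if some edge goes up from $A$ to $B$. This edge can be chosen to end at the least element of $B$.
\item[(L3)] If an edge of a polygon is a contracted bottom or top edge, then the opposite edge and all the sides are contracted.
\end{enumerate}

\section{Subword complexes}

Let $Q=q_1\cdots q_m$ be a word in $S$, and set $Q'=q_2\cdots q_m$. We say that $Q$ \emph{contains} $w$ if some subword of $Q$ is a reduced expression of $w$. If $Q$ contains $w$ and $q_1\le w$, then $Q'$ contains $q_1w$ by the exchange condition.

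\begin{definition}[Facets and linear extensions]
A \emph{facet} of $(Q,w)$ is a set $I\subseteq\{1,\dots,m\}$ such that the letters in the other positions form a reduced expression of $w$. Let $v_k$ be the product of the $q_j$ with $j<k$ and $j\notin I$. Set
$$r(I,k)=v_k\alpha_{q_k},\qquad R(I)=\{r(I,k)\mid k\in I\}.$$
An element $\pi\in W$ is a \emph{linear extension} of $I$ if $R(I)\subseteq\pi\Phi^+$.
\end{definition}

The roots $r(I,j)$ with $j\notin I$ list $N(w)$ without repetition. Let $i\in I$ and $j\notin I$ with $i<j$. Then $J=(I\setminus\{i\})\cup\{j\}$ is a facet if and only if $r(I,i)=r(I,j)$. In that case $J$ is the \emph{increasing flip} of $I$ at $i$. Writing $\beta=r(I,i)$ and $s_\beta$ for its reflection, we have
\begin{equation}\label{eq:flip}
r(J,k)=s_\beta\, r(I,k)\ \text{ if } i<k\le j,\qquad r(J,k)=r(I,k)\ \text{ otherwise.}
\end{equation}
The flip is \emph{extremal} if $\beta$ spans an extreme ray of $\cone R(I)$.

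\begin{lem}\label{lem:positivefacet}
If $Q$ contains $w$, then some facet $I$ satisfies $R(I)\subseteq\Phi^+$.
\end{lem}

\begin{proof}
Choose $I$ with the smallest sum of elements. If $r(I,k)$ were negative for some $k\in I$, the exchange condition would allow us to replace $k$ by a smaller position.
\end{proof}

\begin{definition}[Alternating words]
A word is \emph{alternating} if, for any two noncommuting letters $s,t$ occurring in it, erasing all other letters leaves a word with no two equal consecutive letters.
\end{definition}

\begin{exple}
In type $A_2$, let $w=sts$. The alternating word $stst$ gives the fibres $\{e,t,ts\}$ and $\{s,st,sts\}$, which form a lattice congruence. The word $stts$ gives the fibres $\{e,s,t\}$ and $\{st,ts,sts\}$, which do not.
\end{exple}

\section{Graded roots}\label{sec:graded}

\subsection{The Burau representation attached to a word}

Fix an alternating word $Q$. We may replace $W$ by the subgroup generated by the letters of $Q$, so we assume that all of $S$ occurs. Let $c$ and $c'$ list $S$ in order of first and of last occurrence in $Q$. Then
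$$(q_k)_{k\in\mathbb Z}=\cdots c\,c\,Q\,c'\,c'\cdots$$
is an alternating word, in which every letter occurs infinitely often in both directions. Let $k_s^-$ be the last position before $k$ carrying the letter $s$, and $k_s^+$ the first one after $k$. We write $k^\pm$ when $s=q_k$.

Let $\V$ be the real vector space with basis $(e_k)_{k\in\mathbb Z}$. We write $z_k$ for the coordinates of $z\in\V$, and $z\ge0$ if they are all nonnegative. Subspaces such as $\V_{\ge k}$ are spanned by the indicated basis vectors. Define mutually inverse operators by
\begin{equation}\label{eq:burau}
\bs^{\pm1}e_k=\begin{cases}-e_{k^\mp}&\text{if }q_k=s,\\ e_k+a_{sq_k}\,e_{k_s^\mp}&\text{otherwise.}\end{cases}
\end{equation}
Reversing the infinite word exchanges $\bs$ and $\bs^{-1}$. It follows directly from~\eqref{eq:burau} that
\begin{equation}\label{eq:support}
\bs\,\V_{>k}=\V_{\ge k}\quad\text{and}\quad\bs\,\V_{\le k}=\V_{<k}\qquad\text{whenever }q_k=s.
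\end{equation}
The linear map $z\mapsto\bar z$ from $\V$ to $V$ sending $e_k$ to $\alpha_{q_k}$ intertwines $\bs$ with $s$. Since the word is alternating, the shift $\tau\colon e_k\mapsto e_{k^-}$ commutes with every $\bs$. It makes $\V$ a free $\R[\tau^{\pm1}]$-module of rank $|S|$.

Suppose that $m_{st}\ge3$. Let $k_0>k_1>\cdots$ be successive positions carrying $s$ or $t$, with $q_{k_0}=t$. Let $\mathbf x_j=\cdots\bt\bs$ have $j$ factors. Set $[j]=\sin(j\pi/m_{st})/\sin(\pi/m_{st})$, and $[j]=j$ if $m_{st}=\infty$. Since $[j+2]=a_{st}[j+1]-[j]$, induction on $j\geq 1$ gives
\begin{equation}\label{eq:dihedral}
\mathbf x_j\,e_{k_0}=[j]\,e_{k_{j-1}}+[j+1]\,e_{k_j}.
\end{equation}

\begin{prop}
The operators~\eqref{eq:burau} define a representation of $B(W)$.
\end{prop}

\begin{proof}
Let $M=m_{st}<\infty$, and let $P$ be the span of the $e_k$ with $q_k\in\{s,t\}$. We first check the braid relation on $P$. This is clear for $M=2$. For $M\ge3$, formula~\eqref{eq:dihedral} gives $\mathbf x_Me_{k_0}=-e_{k_M}$, and also $\mathbf x_{M-1}\bt e_{k_0}=-\mathbf x_{M-1}e_{k_2}=-e_{k_M}$. The same holds with $s$ and $t$ exchanged.

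Now extend scalars to $\R(\tau)$, so that $P$ becomes a plane. The operators $1-\bs$ and $1-\bt$ have rank one and images in $P$. The two linear forms which define them are independent on $P$, with determinant $(1+\tau)^2-a_{st}^2\tau\neq0$. Hence $P$ has a complement fixed pointwise by $\bs$ and $\bt$.
\end{proof}

\subsection{Signs of graded roots}

\begin{definition}[Graded roots]
The \emph{graded roots} of an edge $u\lessdot ut$ are the vectors $\bu e_k$ with $q_k=t$. They form one orbit under $\tau$, and $z\mapsto\bar z$ sends them to the root of the edge.
\end{definition}

\begin{lem}\label{lem:polygon}
Opposite edges of a polygon have the same graded roots. Every graded root of a side has the form $\lambda z+\mu z'$, where $\lambda,\mu\ge1$ and $z,z'$ are graded roots of the two bottom edges.
\end{lem}

\begin{proof}
This is clear for $m_{st}=2$. Otherwise, apply the lift of the least element of the polygon to~\eqref{eq:dihedral}. The top edge corresponds to $j=m_{st}-1$, where $[j]=1$ and $[j+1]=0$. The sides correspond to $1\le j\le m_{st}-2$.
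\end{proof}

\begin{lem}\label{lem:sign}
Let $z$ be a graded root of an edge $u\lessdot ut$. Then $z\ge0$, and $\bv^{-1}z\le0$ for every $v\ge ut$.
\end{lem}

\begin{proof}
Let $z=\bu e_k$. The first claim is proven like its analogue for roots, by induction on $\ell(u)$. Let $s$ be a right descent of $u$, and write $u=u'x$ with $u'$ minimal in $u\langle s,t\rangle$. Then $x$ is an alternating product of fewer than $m_{st}$ letters ending in $s$. By~\eqref{eq:dihedral}, or trivially if $m_{st}=2$, the vector $z$ is a nonnegative combination of graded roots of $u'\lessdot u's$ and $u'\lessdot u't$. These are nonnegative by induction.

For the second claim write $v=uty$ with lengths adding, so that $\bv^{-1}z=-\mathbf y^{-1}e_{k^+}$. The first claim, applied to the reversed infinite word and the edge $y^{-1}\lessdot y^{-1}t$, gives $\mathbf y^{-1}e_{k^+}\ge0$.
\end{proof}

\subsection{Cones of graded roots}

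For $u\le v$, let $C[u,v]$ be the cone spanned by all graded roots of the edges in a maximal chain from $u$ to $v$. By Lemma~\ref{lem:polygon}, the two chains of a polygon span the same cone. Hence $C[u,v]$ does not depend on the chain, and
\begin{equation}\label{eq:chain}
C[u,v]=C[u,x]+C[x,v]\quad(u\le x\le v),\qquad C[u,v]=\bu\,C[e,u^{-1}v].
\end{equation}

\begin{lem}\label{lem:join}
If $x,y\in[u,v]$, then
$$C[u,x\vee y]=C[u,x]+C[u,y]\quad\text{and}\quad C[x\wedge y,v]=C[x,v]+C[y,v].$$
\end{lem}

\begin{proof}
We prove the first equality, the second being dual. Let $D$ be its right-hand side. By~\eqref{eq:chain} it suffices to show that $C[u,x\vee y]\subseteq D$. We use induction on $\ell(x\vee y)-\ell(u)$, and may assume $x,y\ne u$.

Choose $u\lessdot x'\le x$ and $u\lessdot y'\le y$, and set $p=x'\vee y'$. Lemma~\ref{lem:polygon} gives $C[u,p]=C[u,x']+C[u,y']\subseteq D$. By induction,
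$$C[x',x\vee p]=C[x',x]+C[x',p]\subseteq D,$$
and likewise $C[y',y\vee p]\subseteq D$. By induction again,
$$C[p,x\vee y]=C[p,x\vee p]+C[p,y\vee p]\subseteq D.$$
We conclude with~\eqref{eq:chain}.
\end{proof}

\section{A closed description of the congruence}\label{sec:main}

From now on the infinite word is fixed, and $Q=q_1\cdots q_m$ denotes any of its finite factors. This allows us to pass from $Q$ to $Q'$ in inductions. We assume that $Q$ contains $w$, and we write $s=q_1$.

\subsection{The space attached to a subword complex}

\begin{definition}[Visible edges]
Set
$$K=K(Q,w)=\V_{\ge1}\cap\bw\,\V_{\le m}.$$
An edge of $[e,w]$ is \emph{visible} if one of its graded roots lies in $K$. We denote by $\equiv_{Q,w}$, or $\equiv$, the equivalence relation on $[e,w]$ generated by the invisible edges.
\end{definition}

For $Q'$ the first factor of this intersection is $\V_{\ge2}$. Using~\eqref{eq:support} we get
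\begin{align}
K(Q,w)&=\bs\,K(Q',sw)&&\text{if } s\le w,\label{eq:K1}\\
K(Q',w)&=\{z\in K(Q,w)\mid z_1=0\}&&\text{if $Q'$ contains $w$}.\label{eq:K2}
\end{align}
For a facet $I$ and $k\in I$, set $\tilde r(I,k)=\bv_ke_k$. This is a lift of $r(I,k)$ to $\V$.

\begin{lem}\label{lem:basis}
For every facet $I$, the vectors $\tilde r(I,k)$, $k\in I$, form a basis of $K$. The coordinate of $z\in K$ on $\tilde r(I,k)$ is $(\bv_k^{-1}z)_k$.
\end{lem}

\begin{proof}
We argue by induction on $m$. For the empty word $K=0$. If $1\notin I$, use~\eqref{eq:K1}. If $1\in I$, apply to $e_1$ the inverses of the letters outside $I$, from left to right. By~\eqref{eq:support} we get $\bw^{-1}e_1\in\V_{\le m}$. So $K=\R e_1\oplus K(Q',w)$ by~\eqref{eq:K2}, which proves the first claim.

By~\eqref{eq:support} again, $\bv_k^{-1}\tilde r(I,j)$ lies in $\V_{<k}$ if $j<k$, and in $\V_{>k}$ if $j>k$. This gives the coordinates.
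\end{proof}

We call these the \emph{$I$-coordinates} of $z$. For a graded root $z=\bu e_j$, they are matrix entries of the Mikado braids $\bv_k^{-1}\bu$.

\begin{lem}\label{lem:summand}
If $z\in K$ is a combination with positive coefficients of graded roots of edges of $[e,w]$, then each of these graded roots lies in $K$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sign}, no cancellation occurs in $z$ or in $\bw^{-1}z$.
\end{proof}

\begin{prop}\label{prop:cong}
The relation $\equiv$ is a lattice congruence of $[e,w]$. It contracts exactly the invisible edges. If $x\equiv y$, then $K\cap C[e,x]=K\cap C[e,y]$.
\end{prop}

\begin{proof}
Set $A(x)=K\cap C[e,x]$, and consider an edge $x\lessdot y$. If it is invisible, then $A(x)=A(y)$ by~\eqref{eq:chain} and Lemma~\ref{lem:summand}. If it is visible, then $A(x)\subsetneq A(y)$, because its root is not in $\cone N(x)$ by~\eqref{eq:sep}.

Lemmas~\ref{lem:join} and~\ref{lem:summand} give $A(x\vee y)=A(x)+A(y)$ for all $x,y$. So if $A(x)=A(y)$, then $A$ is constant along the chains from $x$ and from $y$ to $x\vee y$, and these chains consist of invisible edges. Hence $x\equiv y$ if and only if $A(x)=A(y)$, and $\equiv$ respects joins. The same argument with $K\cap C[x,w]$ shows that it respects meets.
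\end{proof}

\subsection{Cambrian recurrence}

\begin{lem}\label{lem:first}
\begin{enumerate}
\item If $I$ is a facet with $1\notin I$, then every $z\in K\cap C[e,s]$ has nonpositive $I$-coordinates.
\item Let $u\lessdot ut$ be an edge with $s\not\le ut$. If $z\in\V_{\ge1}$ is one of its graded roots, then $z_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $v_k\ge s$ for all $k\in I$, so Lemmas~\ref{lem:sign} and~\ref{lem:basis} apply. In (2), the vector $\bs z$ is a graded root of the edge $su\lessdot sut$. By~\eqref{eq:burau}, its coordinate in position $1^-$ is $-z_1$. Since $z\ge0$ and $\bs z\ge0$, we get $z_1=0$.
\end{proof}

The next lemma plays the role of the usual recursions for $c$-sortable elements.

\begin{lem}\label{lem:rec}
\begin{enumerate}
\item If $s\le w$, then $u\mapsto su$ identifies the restriction of $\equiv_{Q,w}$ to $[s,w]$ with $\equiv_{Q',sw}$.
\item If $Q'$ contains $w$, then $\equiv_{Q,w}$ and $\equiv_{Q',w}$ agree on $\{u\le w\mid s\not\le u\}$.
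\item Let $s\le w$. The edge $e\lessdot s$ is visible if and only if $Q'$ contains $w$. In this case $-\alpha_s\in\cone R(J)$ for every facet $J$ with $1\notin J$.
\end{enumerate}
\end{lem}

\begin{proof}
By (L1), it suffices to compare visible edges in (1) and (2). For (1) this is~\eqref{eq:K1}. For (2) it follows from~\eqref{eq:K2} and Lemma~\ref{lem:first}(2).

If $Q'$ contains $w$, then $e_1\in K$ by Lemma~\ref{lem:basis}, so $e\lessdot s$ is visible. Conversely, let $z\in K$ be a graded root of $e\lessdot s$, and let $J$ be a facet with $1\notin J$. Expand $z$ in the basis given by $J$ and project to $V$. Lemma~\ref{lem:first}(1) yields $-\alpha_s\in\cone R(J)$. Therefore the facet of Lemma~\ref{lem:positivefacet} has $1$ as an element, and $Q'$ contains $w$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $Q$ be an alternating word containing $w$. Every $\pi\in[e,w]$ is a linear extension of a unique facet $I(\pi)$. We have $I(\pi)=I(\pi')$ if and only if $\pi\equiv\pi'$. In particular, the fibres of $\pi\mapsto I(\pi)$ form a lattice congruence, which contracts exactly the invisible edges.
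\end{theorem}

\begin{proof}
We begin with uniqueness, for any $\pi\in W$. Suppose that $\pi$ is a linear extension of two facets $I\ne J$, which first differ in position $k$. Delete the earlier letters, and multiply $w$ and $\pi$ on the left by $v_k^{-1}$. We may thus assume that $1\in I\setminus J$. Then $\alpha_s\in R(I)$, while $-\alpha_s\in\cone R(J)$ by Lemma~\ref{lem:rec}(3). These vectors cannot both lie in $\cone(\pi\Phi^+)$.

Next we construct $I=I(\pi)$ by induction on $m$, in such a way that every $k\in I$ satisfies
\begin{equation}\label{eq:dagger}
r(I,k)\in\Phi^+\setminus N(\pi)\qquad\text{or}\qquad-\tilde r(I,k)\in C[e,\pi].
\end{equation}
The second alternative gives $-r(I,k)\in\cone N(\pi)$. So in both cases $r(I,k)\in\pi\Phi^+$, and $\pi$ is a linear extension of $I$. There is nothing to do for the empty word.

\smallskip\noindent\textbf{First case: $s\not\le\pi$ and $Q'$ contains $w$.}
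Add the position $1$ to the facet of $(Q',w)$ attached to $\pi$. The new root is $\alpha_s\notin N(\pi)$, and the other roots and their lifts are unchanged. So~\eqref{eq:dagger} holds.

\smallskip\noindent\textbf{Second case: $s\le\pi$.}
Let $I$ be the facet of $(Q',sw)$ attached to $s\pi$, viewed as a facet of $(Q,w)$. Fix $k\in I$. Let $r'$ and $\tilde r'$ be its root and its lift for $Q'$, so that $r(I,k)=sr'$ and $\tilde r(I,k)=\bs\tilde r'$. There are three possibilities.
\begin{itemize}
\item If $-\tilde r'\in C[e,s\pi]$, then $-\bs\tilde r'\in C[s,\pi]\subseteq C[e,\pi]$.
\item If $r'\in\Phi^+\setminus N(s\pi)$ and $r'\ne\alpha_s$, then $sr'\in\Phi^+\setminus N(\pi)$.
\item If $r'=\alpha_s$, then $\tilde r'$ is a graded root, so $\tilde r'\ge0$. As it projects to $\alpha_s$, it is supported on positions carrying $s$. Hence $-\bs\tilde r'\in C[e,s]\subseteq C[e,\pi]$.
\end{itemize}
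So~\eqref{eq:dagger} holds.

\smallskip\noindent\textbf{Third case: $s\not\le\pi$ and $Q'$ does not contain $w$.}
Here $s\le w$, and $e\equiv s$ by Lemma~\ref{lem:rec}(3). Hence $\pi\equiv\pi\vee s$. Let $I=I(\pi\vee s)$, as given by the second case. The first alternative in~\eqref{eq:dagger} passes from $\pi\vee s$ to $\pi$, since $N(\pi)\subseteq N(\pi\vee s)$. So does the second, because $\tilde r(I,k)\in K$ and $K\cap C[e,\pi\vee s]=K\cap C[e,\pi]$ by Proposition~\ref{prop:cong}.

\smallskip
It remains to compare fibres with classes, again by induction on $m$. Suppose that $Q'$ contains $w$. Then $1\in I(\pi)$ if and only if $s\not\le\pi$. No class contains both some $\pi\not\ge s$ and some $\pi'\ge s$: taking meets with $s$ would give $e\equiv s$, against Lemma~\ref{lem:rec}(3). On each of these two parts of $[e,w]$, fibres and classes agree by induction and Lemma~\ref{lem:rec}(1) and (2).

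Suppose that $Q'$ does not contain $w$. Then replacing $\pi$ by $\pi\vee s$ changes neither its facet nor its class. We conclude by induction and Lemma~\ref{lem:rec}(1).
\end{proof}

\begin{exple}\label{ex:multi}
Let $W$ be finite of rank $n$, and let $w=w_0$ be its longest element. Let $Q$ be $c^k$ followed by the $c$-sorting word for $w_0$. This word is alternating and defines the multi-cluster complex of~\cite{CLS}. By~\eqref{eq:support}, the space $K$ is spanned by $e_1,\dots,e_{kn}$. Write a graded root of an edge in the basis $e_1,\dots,e_n$ over $\R[\tau^{\pm1}]$. The edge is uncontracted if and only if the exponents of $\tau$ which occur lie among $k$ consecutive integers. For $k=1$ this describes the $c$-Cambrian congruence.
\end{exple}

\section{Flips and polytopes}

\subsection{Covers in the quotient}

We identify each class with its facet. Besides Theorem~\ref{thm:main}, we need one more statement about signs.

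\begin{lem}\label{lem:coord}
Let $\pi\le w$ and $I=I(\pi)$. Every $z\in K\cap C[e,\pi]$ has nonpositive $I$-coordinates. In particular $-\bar z\in\cone R(I)$.
\end{lem}

\begin{proof}
We argue by induction on $m$. If $1\in I$, then $s\not\le\pi$. Lemmas~\ref{lem:summand} and~\ref{lem:first}(2) give $z_1=0$, so $z\in K(Q',w)$ and induction applies.

If $1\notin I$, then $I$ is the facet of $(Q',sw)$ attached to $u=s(\pi\vee s)$. By~\eqref{eq:chain} we can write $z=z'+\bs z''$ with $z'\in C[e,s]$ and $z''\in C[e,u]$. Both summands lie in $K$ by Lemma~\ref{lem:summand}. Apply Lemma~\ref{lem:first}(1) to $z'$, and the induction hypothesis to $z''\in K(Q',sw)$.
\end{proof}

\begin{theorem}\label{thm:flips}
Let $I$ and $J$ be facets with linear extensions in $[e,w]$. Then $J$ covers $I$ in $[e,w]/{\equiv}$ if and only if $J$ is obtained from $I$ by an increasing extremal flip.
\end{theorem}

\begin{proof}
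Suppose that $J$ covers $I$. By (L2) there is an edge $\pi\lessdot\pi t$ with $I(\pi)=I$ and $I(\pi t)=J$. Let $\beta$ be its root. The set $\pi t\Phi^+=s_\beta\pi\Phi^+$ is obtained from $\pi\Phi^+$ by replacing $\beta$ with $-\beta$. Since $I\ne J$, we get $\beta\in R(I)$. As $\beta$ is extreme in $\cone(\pi\Phi^+)$, it is extreme in $\cone R(I)$.

Let $j\notin I$ be the position with root $\beta$, and let $i$ be the first element of $I$ with root $\beta$. For $k>j$ we have $\beta\in N(v_k)$, so $r(I,k)\ne\beta$. Hence $i<j$, and~\eqref{eq:flip} shows that $\pi t$ is a linear extension of the flip of $I$ at $i$. By uniqueness this flip is $J$.

Conversely, let $J$ be an increasing extremal flip of $I$. We show by induction on $m$ that $J$ covers $I$.

\smallskip\noindent\textbf{First case: $1\notin I\cup J$.}
The construction in Theorem~\ref{thm:main} shows that $I$ and $J$ have linear extensions in $[e,sw]$ as facets of $(Q',sw)$. The flip is still extremal. By induction and Lemma~\ref{lem:rec}(1), some edge of $[s,w]$ goes from $I$ to $J$.

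\smallskip\noindent\textbf{Second case: $1\in I\cap J$.}
Deleting the position $1$ gives facets $I',J'$ of $(Q',w)$, with linear extensions in $[e,w]$ which are not above $s$. The flip is still extremal, so $J'$ covers $I'$ by induction. By (L2), some edge goes from the class of $I'$ to the least element of the class of $J'$. Neither end is above $s$, so for $(Q,w)$ this edge goes from $I$ to $J$.

\smallskip\noindent\textbf{Third case: $1\in I\setminus J$.}
Now $s\le w$, and $\alpha_s$ is extreme in $\cone R(I)$. Let $\pi$ be the greatest element of the class of $I$. Since $s\not\le\pi$, there is an edge $\pi\lessdot\pi t\le\pi\vee s$. It is not contracted, so it has a graded root $z\in K$. By the first part of the proof, its root $\beta=\bar z$ lies in $R(I)$.

By Lemmas~\ref{lem:join} and~\ref{lem:summand} we have $z=z'+z''$, with $z'\in K\cap C[e,\pi]$ and $z''\in C[e,s]$. Thus $\overline{z''}=b\alpha_s$ with $b\ge0$, and $b>0$ because $\beta\notin\cone N(\pi)$. In the equality
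$$b\alpha_s=\beta+(-\overline{z'}),$$
both terms on the right lie in $\cone R(I)$, by Lemma~\ref{lem:coord}. Extremality forces $\beta=\alpha_s$. By the first part of the proof, $I(\pi t)$ is the flip of $I$ at the position $1$, which is $J$.
\end{proof}

\subsection{Brick polyhedra}

For the rest of the paper $W$ is finite. The \emph{chamber} of $u\in W$ is the cone of those $\theta\in V^*$ which are nonnegative on $u\Phi^+$. We use two known results.
\begin{itemize}
\item The vertices of the brick polyhedron of $(Q,w)$ correspond to the facets $I$ having a linear extension, and its cone at the vertex $I$ is $\cone R(I)$~\cite{JS}.
\item If $Q$ contains $w_0$, then all linear extensions of all facets lie in $[e,w]$~\cite{BCCP}.
\end{itemize}

\begin{cor}\label{cor:brick}
If $Q$ is alternating and contains $w_0$, then the graph of bounded edges of the brick polyhedron of $(Q,w)$ is the Hasse diagram of the lattice $[e,w]/{\equiv}$.
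\end{cor}

\begin{proof}
By these results and Theorem~\ref{thm:main}, the inner normal cones at the vertices are the unions of the chambers in each class. Two vertices are adjacent if and only if their normal cones share a wall. This happens if and only if an edge of $[e,w]$ joins the two classes. Now apply (L2).
\end{proof}

\subsection{Arbitrary congruences}

Let $\equiv$ now be any lattice congruence of the weak order on $W$. The maximal cones of its \emph{quotient fan} are the unions of the chambers in each class. As in~\cite{PSa} and~\cite{PPR}, we add up contributions of very different sizes. Their existence comes here from a dimension count.

\begin{theorem}\label{thm:polytope}
The quotient fan of $\equiv$ is the normal fan of a polytope.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the vector space of maps $p\colon W\to V$ with $p(e)=0$ such that, for every edge $u\lessdot ut$,
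$$p(ut)-p(u)=\lambda_p(u,ut)\,u\alpha_t$$
for some scalar $\lambda_p(u,ut)$.

Let $X$ be the set of elements with exactly one right descent. For $x\in X$ with descent $t$, set $f_x(u)=u\alpha_t$ if $u\in x\langle S\setminus\{t\}\rangle$, and $f_x(u)=0$ otherwise. The formulas defining $V$ show that $f_x\in\mathcal P$. Since $x$ is the unique shortest element in the support of $f_x$, these maps are linearly independent. So $\dim\mathcal P\ge|X|$.

Let $E_1,\dots,E_d$ be the classes of edges for the equivalence relation generated by being opposite in a polygon. If the upper end of an edge has two right descents, then the edge is a top edge of a polygon, and it is opposite to a lower edge. So each $E_i$ contains an edge ending in $X$, and $d\le|X|\le\dim\mathcal P$.

The edges of $E_i$ have the same root, and by (L3) they are all contracted or all uncontracted. Number the classes so that the uncontracted ones are $E_1,\dots,E_r$. Within each of the two groups, order them by weakly increasing sum of the coordinates of the root. By Lemma~\ref{lem:polygon} and (L3), the sides of any polygon then lie in later classes than both of its bottom edges.

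Let $\mathcal P_i$ consist of those $p$ with $\lambda_p=0$ on $E_{i+1},\dots,E_d$. We claim that $\lambda_p$ is constant on $E_i$ for $p\in\mathcal P_i$. Take a polygon with a bottom edge in $E_i$. Then $\lambda_p$ vanishes on its sides. The increments of $p$ along its two chains are equal, and the two bottom roots are independent. Hence $\lambda_p$ takes equal values on opposite edges, which proves the claim.

It follows that $\dim\mathcal P_i\le\dim\mathcal P_{i-1}+1$. As $\mathcal P_0=0$ and $\dim\mathcal P_d\ge d$, equality holds for all $i$. So there is $p_i\in\mathcal P_i$ with $\lambda_{p_i}=1$ on $E_i$. Set $p=\sum_{i\le r}\varepsilon^ip_i$. Then $\lambda_p$ vanishes on the contracted edges, and equals $\varepsilon^i+O(\varepsilon^{i+1})$ on $E_i$ for $i\le r$. For small $\varepsilon>0$ it is therefore positive on every uncontracted edge.

Finally, let $\theta$ be interior to the chamber of $u$, and let $u'\in W$. Walk from $u$ to $u'$ along a reduced expression of $u^{-1}u'$. Each step adds to $p$ the product of $\lambda_p$ and a root in $u\Phi^+$. So $\theta(p(u'))\ge\theta(p(u))$, and equality forces every step to be contracted, whence $u'\equiv u$. Conversely, $p$ is constant on classes by (L1). Thus the inner normal cone of $\operatorname{conv}p(W)$ at $p(u)$ is the union of the chambers in the class of $u$.
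\end{proof}

\section{Questions}

Our results leave the following questions open.

\begin{question}
For which non-alternating words do the fibres of $\pi\mapsto I(\pi)$ still form a lattice congruence?
\end{question}

\begin{question}
Lemma~\ref{lem:basis} gives a basis of $K(Q,w)$ for every facet, including those without a linear extension. Can these bases be used to define a lattice structure on the set of all facets?
\end{question}

\begin{question}
Is there a uniform formula or recurrence for the number of classes in Example~\ref{ex:multi}?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCCP} N.~Bergeron, N.~Cartier, C.~Ceballos, V.~Pilaud, \emph{Lattices of acyclic pipe dreams}, arXiv:2303.11025.

\bibitem{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Cartier} N.~Cartier, \emph{Lattice properties of acyclic pipe dreams}, PhD thesis, Universit\'e Paris-Saclay, 2023.

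\bibitem{CLS} C.~Ceballos, J.-P.~Labb\'e, C.~Stump, \emph{Subword complexes, cluster complexes, and generalized multi-associahedra}, J. Algebraic Combin. 39 (2014).

\bibitem{DST} W.~Dana, D.~Speyer, H.~Thomas, \emph{Shard modules of preprojective algebras}, arXiv:2303.16332.

\bibitem{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, H.~Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem{DG} F.~Digne, T.~Gobet, \emph{Dual braid monoids, Mikado braids and positivity in Hecke algebras}, Math. Z. 285 (2017).

\bibitem{Gobet} T.~Gobet, \emph{Dual Garside structures and Coxeter sortable elements}, arXiv:1802.05418.

\bibitem{HLT} C.~Hohlweg, C.~Lange, H.~Thomas, \emph{Permutahedra and generalized associahedra}, Adv. Math. 226 (2011).

\bibitem{JS} D.~Jahn, C.~Stump, \emph{Bruhat intervals, subword complexes and brick polyhedra for finite Coxeter groups}, Math. Z. 304 (2023).

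\bibitem{KM} A.~Knutson, E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004).

\bibitem{LQ} A.~Licata, H.~Queffelec, \emph{Braid groups of type ADE, Garside monoids, and the categorified root lattice}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{PPR} A.~Padrol, V.~Pilaud, J.~Ritter, \emph{Shard polytopes}, Int. Math. Res. Not. (2023).

\bibitem{Pilaud} V.~Pilaud, \emph{Brick polytopes, lattice quotients, and Hopf algebras}, J. Combin. Theory Ser. A 155 (2018).

\bibitem{PSa} V.~Pilaud, F.~Santos, \emph{Quotientopes}, Bull. Lond. Math. Soc. 51 (2019).

\bibitem{PSt} V.~Pilaud, C.~Stump, \emph{Brick polytopes of spherical subword complexes and generalized associahedra}, Adv. Math. 276 (2015).

\bibitem{Fans} N.~Reading, \emph{Lattice congruences, fans and Hopf algebras}, J. Combin. Theory Ser. A 110 (2005).

\bibitem{Cambrian} N.~Reading, \emph{Cambrian lattices}, Adv. Math. 205 (2006).

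\bibitem{Sortable} N.~Reading, \emph{Sortable elements and Cambrian lattices}, Algebra Universalis 56 (2007).

\bibitem{Regions} N.~Reading, \emph{Lattice theory of the poset of regions}, in: Lattice theory: special topics and applications, Vol.~2, Birkh\"auser, 2016.

\bibitem{RS} N.~Reading, D.~Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. 363 (2011).

\end{thebibliography}

\end{document}
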